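# A short proof of well-posedness and Gevrey smoothing for the non-cutoff Boltzmann equation with soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Ji and Li proved local existence, uniqueness and Gevrey smoothing for the inhomogeneous non-cutoff Boltzmann equation with soft potentials and large data. We give a much shorter proof. Existence follows from one contraction, and smoothing from one recursion that covers all parameters. We also reach the endpoint exponent in the short-time estimate.

## 1. The theorem

On $\mathbb T^3_x\times\mathbb R^3_v$ we consider
$$\mathsf Df=Q(f,f),\qquad f(0)=f_{in},\qquad \mathsf D=\partial_t+v\cdot\nabla_x, \tag{1}$$
in the sense of distributions, where
$$(Q(g,h),\phi)=\int B\,g_*h\,(\phi'-\phi)\,d\sigma\,dv_*\,dv. \tag{2}$$
Here $u=v-v_*$, $v'=\frac12(v+v_*+|u|\sigma)$, $v_*'=v+v_*-v'$ and $\cos\theta=\sigma\cdot u/|u|$. The kernel $B=|u|^\gamma b(\cos\theta)$ is supported in $\theta\le\pi/2$, and
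$$\sin\theta\, b(\cos\theta)\approx\theta^{-1-2s},\qquad 0<s<1,\qquad -3<\gamma<0,\qquad \gamma+2s>-1 .$$
Put
$$\tau=\frac{2s}{2-\gamma}\in(0,1),\qquad \lambda=\frac1{2\tau},\qquad r=\max(1,\lambda).$$

**Theorem.** Let $f_{in}\ge0$ satisfy $N_0:=\|e^{a_0\langle v\rangle^2}f_{in}\|_{H^3_xL^2_v}<\infty$ for some $a_0>0$. Assume that for all $x$,
$$0<m_0\le\int f_{in}\,dv\le M_0,\qquad \int f_{in}|v|^2dv\le E_0,\qquad \int f_{in}\log(1+f_{in})\,dv\le H_0 .$$
Then there is a positive time $T\le\min(1,a_0/2)$ with the following properties.

(i) Problem (1) has exactly one nonnegative solution $f\in L^\infty(0,T;H^3_xL^2_v)$ such that, on $[0,T]\times\mathbb T^3$,
$$\frac{m_0}2\le\int f\,dv\le2M_0,\qquad \int f|v|^2dv\le2E_0,\qquad \int f\log(1+f)\,dv\le2H_0 . \tag{3}$$

(ii) There is $C_*$, depending only on $B,a_0,m_0,N_0$, such that for all $\alpha,\beta$, with $k=|\alpha|+|\beta|$,
$$\sup_{0<t\le T}t^{(\lambda+1)|\alpha|+\lambda|\beta|}\big\|e^{(a_0-t)\langle v\rangle^2}\partial_x^\alpha\partial_v^\beta f(t)\big\|_{H^3_xL^2_v}\le C_*^{k+1}(k!)^r . \tag{4}$$
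In particular, $f(t)$ is in the Gevrey class $G^r$ for $0<t\le T$.

### Previous work

This is Theorem 1.1 of He, Ji and Li [8]. They state (4) without the Gaussian factor and with any exponent $\lambda'>\max(1,1/(2\tau))$ in place of $\lambda$. That version follows from (4) because $T\le1$.

I know of no other proof. Later related results have different scope:

- Li, Liu and Wang [11] obtain sharp short-time Gevrey estimates for hard potentials near equilibrium, improving [5].
- Li, Li and Xu [10] prove large-data well-posedness with polynomial decay, using iteration and hypoelliptic estimates. They do not obtain Gevrey smoothing.
- Deng and Sakamoto [6] prove uniqueness of rough solutions under a pointwise lower bound, for a smaller range of $(\gamma,s)$.

### What is new

The proof in [8] carries Gevrey norms through three nested limits: an iteration for a parabolic regularization, vanishing viscosity, and a nonlinear iteration. It propagates positivity, mass, energy and entropy along the last of these. It also treats $2\tau\ge1$ and $2\tau<1$ with different norms. We replace this scheme as follows.

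1. **Existence (§3).** We freeze the first argument of $Q$ at the weighted initial datum and apply one contraction. The iterates need no sign, and (3) follows from continuity in time.
2. **Positivity and uniqueness (§4).** Both come from the same Gronwall inequality.
3. **Smoothing (§5).** We sum over all words in six vector fields. The transport commutator is then bounded above by velocity derivatives alone, which gives one recursion for every $\tau$. Galilean invariance justifies the computation, so the equation is not regularized.

Sections 3–5 give the theorem with uniqueness in a polynomially weighted energy class. The uniqueness argument in [8] uses a Gaussian-weighted energy norm of the second solution, although its finiteness is not among the stated assumptions. Section 6 serves only to obtain uniqueness in the full class (i).

No lemma of [8] is used. The results on $Q$ that we quote are the standard upper and lower bounds [7], which [8] also quotes, together with the cancellation lemma and Bobylev's formula [1].

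Several ideas are borrowed. The decreasing Gaussian weight goes back to Ukai; see [2]. Freezing coefficients is classical for quasilinear parabolic equations. The square-root splitting in Lemma 1 and the large constant in Lemma 2 appear in [8]. Our vector fields are variants of those in [5, 11], and their sum of squares is a functional of Hérau's type [9]. Deriving smoothness from a symmetry is Angenent's parameter trick [4]. The Fourier splitting in Lemma 5 is adapted from [3].

## 2. Preliminaries

Set $p=\gamma+2s\in(-1,2)$ and $\ell=\max(p,0)/2<1$. Norms are in $v$ unless indicated otherwise. We write $\|h\|=\|h\|_{L^2}$ and $\|h\|_{H^m_k}=\|\langle v\rangle^kh\|_{H^m}$, and similarly for $L^q_k$.

We use the standard interpolation fact that the norms of $H^m_k$ and $H^j_xH^m_k$ are log-convex in their indices, up to constants. (Localize $v$ to unit cubes, take Fourier transforms, and apply Hölder's inequality.)

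Let $V$ be the closure of the Schwartz class for the norm
$$\|h\|_V^2=\|h\|_{H^s_{\gamma/2}}^2+\|(-\Delta_{\mathbb S^2})^{s/2}h\|_{L^2_{\gamma/2}}^2+\|h\|_{L^2_1}^2 .$$
Then
$$H^s_1\subset V\subset H^\tau . \tag{5}$$
The first inclusion follows by interpolation from $\|(-\Delta_{\mathbb S^2})^{1/2}h\|=\|v\times\nabla h\|\lesssim\|h\|_{H^1_1}$. The second holds because $(\tau,0)$ lies on the segment from $(s,\gamma/2)$ to $(0,1)$.

Functional inequalities below are proved for Schwartz functions and extended by density.

### Quoted estimates

By [7, Theorem 1.4],
$$|(Q(g,h),\phi)|\lesssim\|g\|_{L^2_7}\|h\|_V\|\phi\|_V . \tag{6}$$
Suppose that $g\ge0$, $\int g\ge m_0/2$ and $\|g\|_{L^{3/2}_5}\le M$. The last bound controls the $L^1_2$ and $L\log L$ norms. By [7, Theorem 1.2], there are $c,C>0$ depending only on $B,m_0,M$ such that
$$\|h\|^2_{L^2_1}-(Q(g,h),h)\ge c\|h\|_V^2-C\|h\|^2_{L^2_\ell}, \tag{7}$$
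$$-(Q(g,h),h)\ge c\|h\|^2_{H^s_{\gamma/2}}-C\|h\|^2 . \tag{8}$$
The cancellation lemma [1, Lemma 1] gives a constant $c_b>0$ such that
$$\mathcal C_g(h):=\int Bg_*(h'-h)^2=-2(Q(g,h),h)+c_b\iint|u|^\gamma g_*h^2 . \tag{9}$$

### Elementary bounds

The $\sigma$-integral in (2) is taken first over the circles $\theta=\text{const}$. On such a circle, $v'-v=v_*-v'_*$ has length $|u|\sin(\theta/2)$ and mean $-u\sin^2(\theta/2)$. Taylor's formula gives
$$|\operatorname{mean}(\phi'-\phi)|\le\theta^2\big(|u|\sup|\nabla\phi|+|u|^2\sup|\nabla^2\phi|\big), \tag{10}$$
with suprema over the ball $|z|^2\le|v|^2+|v_*|^2$. For every $R\ge0$,
$$\int b\min(1,R^2\theta^2)\,d\sigma\lesssim R^{2s}. \tag{11}$$
Consequently,
$$\Big|\int B(\phi'-\phi)\,d\sigma\Big|\lesssim\|\phi\|_{C^2}\big(|u|^{\gamma+s}+|u|^p\big), \tag{12}$$
and the same holds for $\phi'_*-\phi_*$. In particular, (2) defines a distribution whenever $g,h\in L^2\cap L^1_2$. This covers the class in (i).

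Fix $s'\in(0,s)$ with $\gamma+2s'>-1$. Then
$$\int|u|^p|g_*|\,dv_*\lesssim\|g\|_{L^2_4}\langle v\rangle^{2\ell},\qquad 
\iint|u|^\gamma|g_*|h^2\lesssim\|g\|_{L^{3/2}_5}\|h\|^2_{H^{s'}_{\gamma/2}} . \tag{13}$$
The first bound is Cauchy–Schwarz. For the second, use
$$|u|^\gamma\lesssim\langle v\rangle^\gamma\langle v_*\rangle^3\big(1+|u|^\gamma1_{|u|\le1}\big).$$
Then apply Young's inequality, with $|u|^\gamma1_{|u|\le1}\in L^{3/(1+2s')}$ and $H^{s'}\subset L^{6/(3-2s')}$.

### Lions' theorem

Let $W\subset H\subset W'$ be a Hilbert triple. We use two facts from [12, Chapters 1 and 3].

- If $U\in L^2_tW$ and $\partial_tU\in L^2_tW'$, then $U\in C_tH$ and $\frac12\frac d{dt}\|U\|_H^2=(\partial_tU,U)$.
- Let $A(t):W\to W'$ be measurable and uniformly bounded, with $(AU,U)\ge c\|U\|_W^2-C\|U\|_H^2$. Then $\partial_tU+AU=S$ has a unique solution in this class for each $U(0)\in H$ and $S\in L^2_tW'$.

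Now let $H=L^2_v$ and $W\subset L^2_1$. Suppose that $U\in L^2_tH^j_xW$ and $\mathsf DU\in L^2_tH^j_xW'$. On each Fourier mode in $x$, the operator $v\cdot\nabla_x$ is skew and bounded from $W$ to $H$. Applying the first fact to each mode and summing gives
$$U\in C_tH^j_xL^2_v,\qquad \tfrac12\tfrac d{dt}\|U\|^2_{H^j_xL^2_v}=(\mathsf DU,U)_{H^j_xL^2_v}. \tag{14}$$

## 3. Existence

For $0\le t\le\min(1,a_0/2)$, set
$$\omega=e^{(a_0-t)\langle v\rangle^2},\qquad \mu=\omega^{-1},\qquad \Gamma(G,U)=\omega Q(\mu G,\mu U).$$
In terms of $F=\omega f$, problem (1) reads
$$\mathsf DF+\langle v\rangle^2F=\Gamma(F,F),\qquad F(0)=F_{in}:=\omega(0)f_{in}. \tag{15}$$
Constants in this section depend only on $B,a_0,m_0,N_0$.

**Lemma 1.** $\ |(\Gamma(G,U)-Q(\mu G,U),\phi)|\lesssim\|G\|\,\|U\|_{L^2_\ell}\|\phi\|_V$.

*Proof.* Since $\mu\mu_*=\mu'\mu'_*$, the expression to be estimated is $\int BG_*U(\mu'_*-\mu_*)\phi'$. Put
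$$\nu=\sqrt\mu,\qquad d=\nu'_*-\nu_*,\qquad m=\min(1,|u|\theta),\qquad g=\nu|G| .$$
As $\sqrt\nu$ is bounded and Lipschitz, $d^2\lesssim m^2(\nu_*+\nu'_*)$. Since $\mu'_*-\mu_*=2\nu_*d+d^2$,
$$(\mu'_*-\mu_*)\phi'=2\nu_*d\,\phi+O\big(\nu_*m|\phi'-\phi|+\nu_*m^2|\phi|\big)+O\big(\nu'_*m^2|\phi'|\big).$$

By (11), (12) and Cauchy–Schwarz, the three terms containing $\nu_*$ contribute at most a constant times
$$\Big(\iint|u|^pg_*U^2\Big)^{1/2}\Big(\mathcal C_g(\phi)+\iint(|u|^\gamma+|u|^p)g_*\phi^2\Big)^{1/2}.$$
By (6), (9) and (13), this is $\lesssim\|G\|\|U\|_{L^2_\ell}\|\phi\|_V$.

The last term contributes at most a constant times
$$\Big(\int bm^2|u|^{-2s}\langle v\rangle^{2\ell}G_*^2U^2\Big)^{1/2}
\Big(\int bm^2|u|^{2\gamma+2s}\langle v\rangle^{-2\ell}(\nu'_*\phi')^2\Big)^{1/2}.$$
The first factor is $\lesssim\|G\|\|U\|_{L^2_\ell}$ by (11). In the second, $|u|\le\sqrt2\,|v-v'_*|$ gives $\langle v\rangle^{-2\ell}\nu'_*\lesssim|u|^{-2\ell}$. Exchange pre- and post-collisional variables and use (11). The square of this factor is then
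$$\lesssim\iint|u|^{2p-2\ell}\nu_*\phi^2\lesssim\|\phi\|_{L^2_1}^2,$$
because $|2p-2\ell|<2$. ∎

Let $X=H^3_xL^2_v$, $Y=H^3_xV$ and $Y'=H^3_xV'$. We give $X$ the equivalent inner product
$$(G,U)_X=N(G,U)_{L^2_{x,v}}+\sum_{|\alpha|=3}(\partial_x^\alpha G,\partial_x^\alpha U)_{L^2_{x,v}},$$
which also pairs $Y'$ with $Y$. Call $G$ *admissible* at time $t$ if $G\ge0$, $\|G\|_{H^3_xL^2_v}\le N_0+1$ in the usual norm, and $\int\mu G\,dv\ge m_0/2$ for all $x$.

**Lemma 2.** For a suitable fixed $N$,
$$\|\Gamma(G,U)\|_{Y'}\le C\|G\|_X\|U\|_Y, \tag{16}$$
and, for admissible $G$,
$$(\langle v\rangle^2U-\Gamma(G,U),U)_X\ge c\|U\|_Y^2-C\|U\|_X^2 . \tag{17}$$

*Proof.* Since $\ell<1$, we have $\|U\|_{L^2_\ell}\le\varepsilon\|U\|_V+C_\varepsilon\|U\|$. Hence Lemma 1, (6) and (7) give both estimates at each fixed $x$, with $L^2,V,V'$ in place of $X,Y,Y'$.

For $|\alpha|=3$, Leibniz's rule gives
$$\|\partial_x^\alpha\Gamma(G,U)-\Gamma(G,\partial_x^\alpha U)\|_{L^2_xV'}\lesssim\|G\|_{H^3_xL^2_v}\|U\|_{H^2_xV}.$$
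Here we use Sobolev embedding and the products $L^\infty_x\cdot L^2_x$, $L^4_x\cdot L^4_x$ or $L^2_x\cdot L^\infty_x$, according as $G$ carries one, two or three derivatives. This proves (16).

In (17), these commutators cost at most $\varepsilon\|U\|^2_{H^3_xV}+C_\varepsilon\|U\|^2_{L^2_xV}$ in the usual norms, with $C_\varepsilon$ independent of $N$. Choose $\varepsilon$ small and then $N$ large to absorb them. ∎

### The frozen linear problem

Let $\mathcal X=C([0,T];X)\cap L^2(0,T;Y)$. Since $\mu(t)F_{in}\ge f_{in}$, the function $F_{in}$ is admissible at all times. We claim that
$$\mathsf DU+\langle v\rangle^2U-\Gamma(F_{in},U)=S,\qquad U(0)=U_0,$$
has a unique solution $U=L(U_0,S)\in\mathcal X$, and that
$$\|U\|_{\mathcal X}\le C\big(\|U_0\|_X+\|S\|_{L^2_tY'}\big) \tag{18}$$
with $C$ independent of $T$.

Project the equation onto trigonometric polynomials in $x$ of degree at most $n$. There $v\cdot\nabla_x$ is skew and bounded from $Y$ to $X$, so Lions' theorem applies. By (17) and Gronwall's lemma, the solutions satisfy (18) uniformly in $n$. A weak limit solves the problem. Continuity and uniqueness follow from (14) and (17).

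### The contraction

Solutions of (15) with datum $F_0$ are the fixed points of
$$\Psi(F)=L\big(F_0,\Gamma(F-F_{in},F)\big).$$
Let $\bar F=L(F_{in},0)$. Given $\delta\in(0,1)$, choose $T$ so small that
$$\|\bar F-F_{in}\|_{L^\infty_tX}+\|\bar F\|_{L^2_tY}\le\delta .$$
On the ball $\|F-\bar F\|_{\mathcal X}\le\delta$, both $\|F-F_{in}\|_{L^\infty_tX}$ and $\|F\|_{L^2_tY}$ are at most $2\delta$. So (16) and (18) give
$$\|\Psi(F)-\bar F\|_{\mathcal X}\le C_1\big(\|F_0-F_{in}\|_X+\delta^2\big),\qquad \|\Psi'(F)\|\le C_1\delta .$$
Take $C_1\delta\le\frac12$. For every $F_0$ in
$$\mathcal B=\{F_0:\|F_0-F_{in}\|_X<\delta^2\},$$
the map $\Psi$ is a contraction of the ball into its interior. It is polynomial in $(F_0,F)$. By the implicit function theorem, **its fixed point $F\in\mathcal X$ is a $C^\infty$ function of $F_0\in\mathcal B$**. Also $\|F\|_{\mathcal X}\le C$.

The function $f=\mu F$ satisfies
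$$\sup_{t,x}\|f-f_{in}\|_{L^2_4}\lesssim\delta+T.$$
Mass, energy and $\int|f|\log(1+|f|)\,dv$ are Lipschitz on bounded subsets of $L^2_4$. We fix $\delta$ and $T$ so small that $\|F(t)\|_{H^3_xL^2_v}\le N_0+1$ and (3) holds, for now with $|f|$ in the entropy.

## 4. Positivity and uniqueness in the energy class

Let $\mathcal P$ be the set of functions that lie in $L^\infty_{t,x}L^2_k\cap L^2_{t,x}H^s_k$ for every $k$. The solutions $f=\mu F$ above belong to $\mathcal P$, and also to $L^2_tL^\infty_xH^s_k$ for every $k$.

**Lemma 3.** Let $w=\langle v\rangle^k$ with $k\ge7$, and let $U=wh$.

(a) If $g\ge0$, $\int g\ge m_0/2$ and $\|w^2g\|_{L^{3/2}_5}\le M$, then
$$(Q(g,h),w^2h)\le-c\|U\|^2_{H^s_{\gamma/2}}+C\|U\|^2,$$
where $c,C>0$ depend only on $B,m_0,M,k$.

(b) If $k=7$, then
$$|(Q(h,\psi),w^2h)|\lesssim\|\psi\|_{H^s_{12}}\|U\|\big(\|U\|+\|U\|_{H^s_{\gamma/2}}\big).$$

*Proof.* (a) With $q=w'/w-1$,
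$$(Q(g,h),w^2h)=(Q(g,U),U)+\int Bg_*qU(U'-U)+\int Bg_*qU^2 .$$
Both $|u|$ and $\langle z\rangle$, for $z$ in the ball of (10), are at most $\langle v\rangle\langle v_*\rangle$. Hence $|q|\lesssim\theta w_*$ and $|\operatorname{mean}q|\lesssim\theta^2w_*$. By (9) and Young's inequality, the sum is at most
$$-\tfrac14\mathcal C_g(U)+C\iint|u|^\gamma w_*^2g_*U^2 .$$
Use $\mathcal C_g(U)\ge-2(Q(g,U),U)$ and (8) for the first term. For the second, use (13) and interpolation, since $s'<s$.

(b) Let $\chi_j=\chi(2^{-j}\cdot)$, where $\chi$ is a smooth cutoff equal to $1$ on $|v|\le1$ and to $0$ on $|v|\ge2$. Write $\psi=\sum_{j\ge0}\psi_j$, with $\psi_0=\chi_0\psi$ and $\psi_j=(\chi_j-\chi_{j-1})\psi$. By (5) and (6),
$$|(Q(h,\psi_j),\chi_{j+2}wU)|\lesssim2^{10j}\|\psi_j\|_{H^s_1}\|U\|\|U\|_{H^s_{\gamma/2}} .$$

The rest of the test function, $(1-\chi_{j+2})wU$, vanishes on the support of $\psi_j$. So only its value at $v'$ contributes to (2), and there $|v'|\ge\max(4,2|v|)$. It follows that $|u|\ge1$ and $\langle v'\rangle\lesssim|v'-v|\le\theta|u|$. Thus $|u|^\gamma w'\lesssim\theta^7ww_*$, and this part is bounded by
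$$C\int b\,\theta^7|w\psi_j|\,|U_*|\,|U'|.$$
For fixed $v$ and $\theta$, the vector $v'-v$ has length $|u|\sin(\theta/2)$. Its direction is uniformly distributed when we integrate over $v_*$ and the circle. Therefore
$$\iint b\,\theta^7(U')^2\,d\sigma\,dv_*=\|U\|^2\int\frac{b\,\theta^7}{\sin^3(\theta/2)}\,d\sigma\lesssim\|U\|^2 .$$
By Cauchy–Schwarz, this part is $\lesssim\|w\psi_j\|_{L^1}\|U\|^2$. Summing over $j$ proves (b). ∎

**Proposition 4.** If $0\le F_0\in\mathcal B$, then $f=\mu F\ge0$. Every nonnegative solution $g\in\mathcal P$ with the same datum and with $\int g\,dv\ge m_0/2$ equals $f$.

*Proof.* Let $w=\langle v\rangle^7$. For each assertion we find a function $h$ with $h(0)=0$ and
$$\tfrac12\tfrac d{dt}\|wh\|^2_{L^2_{x,v}}\le\big(Q(g,h)+Q(h,f),w^2h\big)_{L^2_{x,v}} . \tag{19}$$
By Lemma 3, the right side is at most
$$C\big(1+\|f\|^2_{L^\infty_xH^s_{12}}\big)\|wh\|^2_{L^2_{x,v}}.$$
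The coefficient is integrable in time, so $h=0$.

For uniqueness, take $h=g-f$. Then (19) is (14) with $W=H^s_8$, which applies by (5) and (6).

For positivity, write $f=f_+-f_-$ with $f_\pm\ge0$, and take $g=f_+$ and $h=f_-$. Note that $\int g\,dv\ge m_0/2$. The maps $f\mapsto f_\pm$ are bounded and continuous on $H^s_k$, and $wv\cdot\nabla_xf\in L^2$. Mollification in time therefore gives the chain rule
$$\tfrac12\tfrac d{dt}\|wh\|^2_{L^2_{x,v}}=-(Q(f,f),w^2h)_{L^2_{x,v}} .$$
Since
$$-Q(f,f)=Q(g,h)+Q(h,f)-Q(g,f_+),$$
it suffices to show that $(Q(g,f_+),w^2f_-)\ge0$. By (2), this holds if $f_\pm$ are replaced by nonnegative test functions with disjoint supports. Such pairs approximate $(f_+,f_-)$ in $H^s_{15}$: approximate $f$ by $f_n\in C_c^\infty$, and mollify $(\pm f_n-\varepsilon)_+$. ∎

Thus $f$ satisfies (3), and $F(t)$ is admissible for all $t\le T$.

## 5. Smoothing

It suffices to prove (4), with a uniform constant, for data $0\le F_0\in\mathcal B\cap C_c^\infty$. Such data approximate $F_{in}$ in $X$, their solutions converge in $C([0,T];X)$, and (4) passes to the limit by weak lower semicontinuity.

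### Step 1. Smooth data give smooth solutions

Let $f_0=\mu(0)F_0$. For small $y,z\in\mathbb R^3$, the datum $\omega(0)f_0(x+y,v+z)$ lies in $\mathcal B$ and depends smoothly on $(y,z)$. By Galilean invariance and Proposition 4, the corresponding fixed point is
$$\omega(t,v)\,f(t,x+y+tz,v+z).$$
By §3, this is a $C^\infty$ function of $(y,z)$ with values in $\mathcal X$. Differentiating at the origin gives $\omega\,\partial_x^\alpha(\partial_v+t\partial_x)^\beta f\in\mathcal X$. Hence $\omega\,\partial_x^\alpha\partial_v^\beta f\in\mathcal X$ for all $\alpha,\beta$.

### Step 2. The vector fields

Let $n=\lambda+2$, and let $Z_1,\dots,Z_6$ be the commuting fields
$$P_j=t^\lambda\partial_{v_j},\qquad A_j=t^{\lambda+1}\partial_{x_j}+nP_j\qquad(j=1,2,3).$$
Write $\dot Z=[\mathsf D,Z]$. From $[\mathsf D,\partial_{v_j}]=-\partial_{x_j}$ we compute
$$t\dot P_j=(\lambda+n)P_j-A_j,\qquad t\dot A_j=n(n-1)P_j-A_j .$$
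In the following sum, the negative term $-t^{-1}\|\omega A_jg\|_X^2$ absorbs the cross terms:
$$\sum_{i=1}^6(\omega\dot Z_ig,\omega Z_ig)_X\le Ct^{2\lambda-1}\|\omega\nabla_vg\|_X^2 .$$

By (5) and the identity $\omega\nabla_vg=\nabla_v(\omega g)-2(a_0-t)v\,\omega g$,
$$\|\omega\nabla_vg\|\le\|\omega\nabla_vg\|_{H^\tau}^{1-\tau}\|\omega\nabla_vg\|_{H^{\tau-1}}^{\tau}\lesssim\|\omega\nabla_vg\|_V^{1-\tau}\|\omega g\|_V^\tau .$$
Our choice of $\lambda$ gives $2\lambda-1=\lambda(2-2\tau)$. With $P=(P_1,P_2,P_3)$, we conclude that
$$\sum_{i=1}^6(\omega\dot Z_ig,\omega Z_ig)_X\le C\|\omega Pg\|_Y^{2-2\tau}\|\omega g\|_Y^{2\tau}. \tag{20}$$

### Step 3. The energy estimate

For a word $I\in\{1,\dots,6\}^k$, put $Z^I=Z_{i_1}\cdots Z_{i_k}$ and $F_I=\omega Z^If$. Define
$$e_k^2=\sum_{|I|=k}\|F_I\|_X^2,\qquad d_k^2=\sum_{|I|=k}\|F_I\|_Y^2,\qquad z_k=\|e_k\|_{L^\infty_t}+\|d_k\|_{L^2_t}.$$
We know that $z_0\le C$. By Step 1, every $z_k$ is finite, and $e_k(0)=0$ for $k\ge1$.

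Since $Q$ commutes with translations, Leibniz's rule gives, for $k\ge1$,
$$\mathsf DF_I+\langle v\rangle^2F_I-\Gamma(F,F_I)=\omega[\mathsf D,Z^I]f+\sum_{\emptyset\ne S\subset\{1,\dots,k\}}\Gamma(F_{I_S},F_{I_{S^c}}),$$
where $I_S$ is the subword indexed by $S$. The commutator is $O(t^{k\lambda-1})$ in $X$ and $\lambda>\frac12$, so (14) applies.

Pair the equation with $F_I$ and sum over $I$. By symmetry, (20) and Hölder's inequality, the commutators contribute
$$k\sum_{|J|=k-1}\sum_{i=1}^6(\omega\dot Z_iZ^Jf,\omega Z_iZ^Jf)_X\le Ck\,d_k^{2-2\tau}d_{k-1}^{2\tau}\le\varepsilon d_k^2+C_\varepsilon k^{2\lambda}d_{k-1}^2 .$$
By (16) and Cauchy–Schwarz in $I$, each set $S$ of size $j$ contributes at most $Ce_jd_{k-j}d_k$. Using (17), we obtain
$$\frac d{dt}e_k^2+c\,d_k^2\le C(1+d_0^2)e_k^2+C\Big(k^\lambda d_{k-1}+\sum_{j=1}^{k-1}\binom kje_jd_{k-j}\Big)^2 .$$
Gronwall's lemma yields
$$z_k\le C_2\Big(k^\lambda z_{k-1}+\sum_{j=1}^{k-1}\binom kjz_jz_{k-j}\Big), \tag{21}$$
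where $C_2$ depends only on $B,a_0,m_0,N_0$.

### Step 4. Solving the recursion

Put $c_k=z_k/(k!)^r$. Since $r\ge\lambda$ and $r\ge1$, (21) gives
$$c_k\le C_2\Big(c_{k-1}+\sum_{j=1}^{k-1}c_jc_{k-j}\Big).$$
The sums $\Sigma_m=\sum_{k=1}^mc_k\rho^k$ therefore satisfy
$$\Sigma_m\le C_2\rho\,(c_0+\Sigma_{m-1})+C_2\Sigma_{m-1}^2,\qquad\Sigma_0=0 .$$
Choose $\rho>0$ with $C_2\rho\,(c_0+\frac1{2C_2})\le\frac1{4C_2}$. By induction, $\Sigma_m\le\frac1{2C_2}$ for all $m$. Hence $z_k\le C\rho^{-k}(k!)^r$.

Finally,
$$t^{(\lambda+1)|\alpha|+\lambda|\beta|}\partial_x^\alpha\partial_v^\beta=(A-nP)^\alpha P^\beta$$
is a combination of words of length $k$ whose coefficients have total size at most $(n+1)^k$. This proves (4). ∎

## 6. Uniqueness in the full class

Let $g\ge0$ be any solution of (1) in $L^\infty(0,T;H^3_xL^2_v)$ satisfying (3). By Proposition 4, it remains to show that $g\in\mathcal P$. Constants may now depend on $g$.

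### Step 1. Moments

For $k\ge0$ and $R\ge1$, let
$$\varrho=\langle v\rangle^k\langle v/R\rangle^{-k}\approx\min(\langle v\rangle,R)^k,\qquad \phi=\langle v\rangle^2\varrho.$$
Then $|\nabla^2\phi|\lesssim\varrho$ uniformly in $R$. In the circular mean of $\phi'+\phi'_*-\phi-\phi_*$, the first-order Taylor terms add up to
$$-\sin^2(\theta/2)\,u\cdot\big(\nabla\phi(v)-\nabla\phi(v_*)\big).$$
So this mean is $O(\theta^2|u|^2(\varrho+\varrho_*))$. Symmetrizing (2) and using $-1<\gamma+2<2$, we get
$$|(Q(g,g),\phi)|\lesssim\iint|u|^{\gamma+2}g_*\,g\varrho\lesssim\big(\|g\|_{L^1_2}+\|g\|\big)\int g\phi\,dv .$$

We may test (1) with $\phi$ by dominated convergence, since for fixed $R$ the functions $\chi_j\phi$ have uniformly bounded Hessians. Gronwall's lemma and the limit $R\to\infty$ give $g\in L^\infty_tL^1_xL^1_k$ for all $k$.

Now $L^1_xL^1_k\subset H^{-2}_xH^{-2}_k$. Interpolating with $H^3_xL^2_v$ gives
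$$g\in L^\infty_tH^2_xH^{-\varepsilon}_k\qquad\text{for all }\varepsilon>0\text{ and all }k. \tag{22}$$
As $g\ge0$, this implies $g\in L^\infty_{t,x}L^1_k$ for all $k$. Together with $g\in L^\infty_{t,x}L^2$, Hölder's inequality gives $g\in L^\infty_{t,x}L^{3/2}_k$. Thus Lemma 3(a) applies to $g$, uniformly in $(t,x)$, for every weight.

### Step 2. A bound with negative regularity

**Lemma 5.** Let $\kappa=s/4$ and $-\kappa\le a\le s$. Then
$$|(Q(\psi,h),\phi)|\lesssim\|\psi\|_{H^{-\kappa}_6}\|h\|_{H^a_6}\|\phi\|_{H^{2s-a}} .$$

*Proof.* Write $|u|^\gamma=\langle v-v_*\rangle^6\Phi(u)$ and expand the polynomial. It then suffices to prove the bound without weights for the kernel $\Phi(u)b$. We have
$$|\nabla^j\hat\Phi(\xi)|\lesssim\langle\xi\rangle^{-3-\gamma-j}\qquad(j\le2).$$
Indeed, $|u|^j\Phi\in L^1$, and for large $\xi$ one cuts off at $|u|\approx1/|\xi|$ and integrates by parts in the outer region.

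Bobylev's formula [1, Appendix] states that, up to a constant, the trilinear form equals
$$\iint K(\eta,\xi)\,\hat\psi(\xi)\hat h(\eta-\xi)\overline{\hat\phi(\eta)}\,d\xi\,d\eta,\qquad 
K=\int b\,\big[\hat\Phi(\xi-\eta^-)-\hat\Phi(\xi)\big]\,d\sigma .$$
Here $\theta$ is the angle between $\eta$ and $\sigma$. The vector $\eta^-=\frac12(\eta-|\eta|\sigma)$ has length $|\eta|\sin(\theta/2)$ and circular mean $\eta\sin^2(\theta/2)$. Set
$$\Lambda=\langle\xi\rangle^\kappa\langle\eta-\xi\rangle^{-a}\langle\eta\rangle^{a-2s}.$$
We must show that $\Lambda|K|$ defines a bounded form on $L^2\times L^2\times L^2$. Let $K_1$ be the integral of $b\,\hat\Phi(\xi-\eta^-)$ over the set where $\langle\xi-\eta^-\rangle\le\langle\xi\rangle/8$, and let $K_0=K-K_1$.

*The part $K_0$.* Put $R=|\eta|/\langle\xi\rangle$. The integrand of $K_0$ is always $O(\langle\xi\rangle^{-3-\gamma})$. If $R\theta\le1$, then $|\eta^-|\le\langle\xi\rangle/2$, and Taylor's formula bounds its circular mean by $C\langle\xi\rangle^{-3-\gamma}\theta^2(R+R^2)$. So (11) gives $|K_0|\lesssim\langle\xi\rangle^{-3-\gamma}(R^s+R^{2s})$, and
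$$\Lambda|K_0|\lesssim\sum_{q\in\{s,2s\}}\langle\xi\rangle^{-(3+\gamma+q-\kappa)}\langle\eta-\xi\rangle^{-a}\langle\eta\rangle^{-(2s-q-a)} .$$
The three decay exponents have sum $3+p-\kappa>7/4$, and any two have nonnegative sum. The two largest of the three brackets are comparable. Hence
$$\Lambda|K_0|\lesssim\langle\xi\rangle^{-7/4}+\langle\eta-\xi\rangle^{-7/4}+\langle\eta\rangle^{-7/4}.$$
Each term gives a bounded form by Young's inequality, since $\langle\cdot\rangle^{-7/4}\in L^2$.

*The part $K_1$.* On its domain of integration, $\langle\xi\rangle\ge8$ and $|\xi-\eta^-|\le|\xi|/7$. Since $|\eta^-|\le|\eta|/\sqrt2$, it follows that $|\xi|\le\frac56|\eta|$. Thus $\langle\eta-\xi\rangle\approx\langle\eta\rangle$ and $\langle\xi\rangle\approx|\eta^-|\ge1$. Therefore
$$\Lambda|K_1|\lesssim\langle\eta\rangle^{-2s}\int_{|\eta^-|\ge1}b\,|\eta^-|^{2s-\kappa}\langle\xi-\eta^-\rangle^{-(3+p-2\kappa)}\,d\sigma .$$
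As $3+p-2\kappa>3/2$, Minkowski's inequality gives
$$\|\Lambda K_1\|_{L^2_\xi}\lesssim|\eta|^{-\kappa}\int_{1/|\eta|}^\infty\theta^{-1-\kappa}\,d\theta\lesssim1 .$$
Cauchy–Schwarz in $(\xi,\eta)$ finishes the proof. ∎

### Step 3. Velocity regularity

Suppose that, for some $a\in[-\kappa,s]$,
$$g\in L^2_{t,x}H^a_k\quad\text{for all }k. \tag{23}$$
By (22), this holds for $a=-\kappa$.

Let $\zeta_\varepsilon$ be a standard compactly supported mollifier in $v$. Put $g_\varepsilon=\zeta_\varepsilon*g$ and $g^y=g(t,x,v-y)$. Translation invariance of $Q$ gives
$$\mathsf Dg_\varepsilon=Q(g,g_\varepsilon)+R_\varepsilon+S_\varepsilon,$$
where
$$R_\varepsilon=\int\zeta_\varepsilon(y)\,Q(g^y-g,g^y)\,dy,\qquad S_\varepsilon=\int\zeta_\varepsilon(y)\,y\cdot\nabla_xg^y\,dy .$$
We have $\|S_\varepsilon\|_{L^2_k}\lesssim\|\nabla_xg\|_{H^{-1}_k}$, which is bounded in $L^2_{t,x}$ by (22). Also by (22),
$$\|g^y-g\|_{H^{-\kappa}_6}\lesssim|y|^{\kappa/2}\qquad(|y|\le1),$$
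uniformly in $(t,x)$. For $w=\langle v\rangle^k$ with $k\ge7$, Lemma 5 then gives
$$|(R_\varepsilon,w^2g_\varepsilon)|\lesssim\varepsilon^{\kappa/2}\|g\|_{H^a_6}\|g_\varepsilon\|_{H^{2s-a}_{2k}}\lesssim\varepsilon^{\kappa/2-2(s-a)}\|g\|^2_{H^a_{2k}} .$$

By Lemma 5 and (22), identity (14) applies to $wg_\varepsilon$ with $W=H^3_k$. Lemma 3(a) and Gronwall's lemma yield
$$\|g_\varepsilon\|_{L^\infty_tL^2_xL^2_k}+\|g_\varepsilon\|_{L^2_{t,x}H^s_{k+\gamma/2}}\lesssim1+\varepsilon^{a+\kappa/4-s}. \tag{24}$$

Suppose that $a+\kappa/4<s$. Since $|\hat\zeta_1|\ge\frac12$ near the origin, (24) with $\varepsilon\approx2^{-j}$ shows that the part of $g$ with velocity frequencies of size $2^j$ has $L^2_{t,x,v}$ norm $O(2^{-j(a+\kappa/4)})$. Hence $g\in L^2_{t,x}H^{a'}$ for every $a'<a+\kappa/4$. Interpolation with (22) restores the weights, so (23) holds with $a+\kappa/8$ in place of $a$.

After finitely many steps, $a+\kappa/4\ge s$. Letting $\varepsilon\to0$ in (24) then gives
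$$g\in L^2_{t,x}H^s_k\cap L^\infty_tL^2_xL^2_k\qquad\text{for all }k.$$
A last interpolation with $H^3_xL^2_v$ gives $g\in L^\infty_tH^2_xL^2_k\subset L^\infty_{t,x}L^2_k$ for all $k$. Thus $g\in\mathcal P$, and $g=f$ by Proposition 4. This completes the proof of the theorem. ∎
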